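\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\LP}{\mathrm{LP}}

\begin{document}

\title{A 13-Approximation for Capacitated $k$-Center with Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study \textsc{$k$-Center} and \textsc{$k$-Supplier} with arbitrary hard capacities and outliers.
We give a deterministic polynomial-time $13$-approximation that exceeds neither the capacities, nor the number of centers, nor the number of outliers.
The best published ratio, due to Cygan and Kociumaka (2014), is~$25$; they reached~$13$ only for capacities that are both uniform and soft.
Our guarantee also holds when outliers are weighted, and when each client must be served with a prescribed probability.
\end{abstract}

\section{Introduction}

Suppose that an operator can afford $k$ base stations and wants to keep its longest connection short.
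Two complications arise in practice.
A station handles a limited number of users, and the limit depends on the site.
Moreover, a few remote users may dictate the objective, so the operator prefers to leave them out.
These constraints interact: the load on a region depends on which users are left out, and the best users to leave out depend on where capacity is available.

The \textsc{Capacitated $k$-Supplier with Outliers} (\textsc{CkSwO}) problem models this situation.
We are given sets $V_S$ of \emph{suppliers} and $V_C$ of \emph{clients} in a finite metric $\dist$, \emph{capacities} $L\colon V_S\to\mathbb{Z}_{\ge0}$, and integers $k$ and~$p$.
An \emph{assignment} opens a set $S\subseteq V_S$ of at most $k$ suppliers and maps some of the clients to~$S$, at most $L(u)$ of them to each~$u$.
These clients are \emph{served}, and the others are \emph{outliers}.
The \emph{cost} is the largest distance between a served client and its supplier.
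We seek an assignment of minimum cost with at most $p$ outliers.
The case $V_S=V_C$ is \textsc{Capacitated $k$-Center with Outliers}.
Our capacities are \emph{hard}; in the \emph{soft} variant a supplier may be opened several times.

Without capacities and outliers, the optimal ratios are $2$ for \textsc{$k$-Center} and $3$ for \textsc{$k$-Supplier}, unless $\mathsf{P}=\mathsf{NP}$~\cite{HS}.
Outliers were introduced by Charikar et al.~\cite{CKMN}, and \textsc{$k$-Center} with outliers still has a $2$-approximation~\cite{CGK,HPST}.
For uniform capacities, Bar-Ilan et al.~\cite{BKP} gave a $10$-approximation for \textsc{$k$-Center}, which Khuller and Sussmann~\cite{KS} improved to~$6$.
Cygan et al.~\cite{CHK} found the first constant ratio for arbitrary hard capacities, and showed that ratios below $3$ are $\mathsf{NP}$-hard.
An et al.~\cite{An} then obtained ratio $9$ for the center version and $11$ for the supplier version.

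Less is known when both constraints are present.
Cygan and Kociumaka~\cite{CK} gave a $25$-approximation for \textsc{CkSwO}, with ratio $23$ for uniform hard capacities and $13$ for uniform soft capacities.
They also proved that the center and supplier versions are equally hard to approximate.
Ding et al.~\cite{DHHL} extended these three ratios to instances with a lower bound on the cluster sizes.
The better guarantees that we are aware of need time exponential in~$k$, see e.g.~\cite{GJ}.
Our main result nearly halves the ratio for the general problem.

\begin{theorem}\label{thm:main}
\textsc{CkSwO} with arbitrary hard capacities has a deterministic polynomial-time $13$-approximation algorithm.
\end{theorem}

We derive it from a stronger statement, in which clients may differ in importance.
Every client still uses one unit of capacity.

\begin{theorem}\label{thm:weighted}
Given $\varrho\ge0$ and weights $w\colon V_C\to\mathbb{Q}_{\ge0}$, one can compute in polynomial time an assignment of cost at most $13\varrho$ that serves at least as much weight as every assignment of cost at most~$\varrho$.
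\end{theorem}

Always discarding the same clients may be unfair.
Harris et al.~\cite{HPST} therefore considered, without capacities, random solutions that serve each client $c$ with a given probability $q(c)$.
Call a distribution over assignments a \emph{$q$-lottery} if it serves every client $c$ with probability at least $q(c)$.
Its cost is the largest cost in its support.
Unlike~\cite{HPST}, we place no separate bound on the number of outliers in each outcome.

\begin{theorem}\label{thm:lottery}
For rational $q$ such that a $q$-lottery exists, one can compute in polynomial time a $q$-lottery whose cost is at most $13$ times the minimum.
\end{theorem}

\subsection{Used techniques}

We round solutions of the standard linear program.
Without outliers, every client has a full unit of fractional opening next to it, and the algorithms of~\cite{An,CHK} use these units to pass fractional remainders along a tree.
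With outliers the units may be missing.
Cygan and Kociumaka~\cite{CK} enforce them only near a sparse \emph{skeleton} of suppliers, so the edges of their tree are long.

In Section~\ref{sec:lp} we construct a fractional solution in which these units are much denser.
The basic operation is a fractional form of an exchange used in~\cite{CK}: if no client of a supplier sees a full unit, then the supplier can be opened further at full efficiency.
The difficulty is to stay within the budget while giving each connected part an integral amount of opening.
We add one unit at a time, use the intermediate value theorem to add exactly one, and compare the result to the optimum through a concave upper bound.

In Section~\ref{sec:round} we round this solution.
We pack the opening into groups of size one, handling the long moves into a region before the short moves inside it.
If the groups were disjoint sets of suppliers, we could open the suppliers of highest capacity and assign the clients by a flow, as in~\cite{An,FV}.
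Our groups share suppliers, and we resolve this with K\H{o}nig's theorem.
The transfer of opening, and the idea of summarizing a subtree by one deferred supplier, are due to An et al.~\cite{An}.

\section{Computing a balanced fractional solution}\label{sec:lp}

Fix $\varrho$ and~$w$.
Let $H$ be the bipartite graph on disjoint copies of $V_S$ and $V_C$ in which $uc$ is an edge if $\dist(u,c)\le\varrho$.
Neighborhoods $N(\cdot)$ and distances refer to the unweighted graph $H$ from now on.
We delete isolated suppliers and then assume $k\le|V_S|$.
Two suppliers are \emph{linked} if they have a common neighbor, and a set of suppliers is \emph{connected} if it is connected under this relation.

A \emph{fractional solution} is a pair $y\in[0,1]^{V_S}$, $x\in\mathbb{R}_{\ge0}^{E(H)}$ with
\[
x_{uc}\le y_u,\qquad \sum_{c\in N(u)}x_{uc}\le L(u)\,y_u,\qquad \sum_{u\in N(c)}x_{uc}\le1
\]
for all edges, suppliers and clients, respectively.
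We call $y_u$ the \emph{mass} of $u$ and write $y(A)=\sum_{u\in A}y_u$.
The solution has \emph{size} $y(V_S)$ and \emph{value} $\sum_{uc}w(c)x_{uc}$.
It is a solution \emph{on $A$} if $y$ vanishes outside~$A$.

For $0\le n\le|A|$, let $\LP_A(n)$ be the maximum value of a fractional solution on $A$ of size~$n$.
Let $\opt_A(n)$ be the maximum weight that $n$ suppliers of $A$ can serve along edges of~$H$.
Then $\LP_A$ is concave and $\LP_A(n)\ge\opt_A(n)$.

\begin{definition}
A client $c$ is \emph{heavy} if $y(N(c))\ge1$.
A supplier is \emph{anchored} if it has a heavy neighbor, and \emph{loose} if it has positive mass but is not anchored.
A \emph{block} is a maximal connected set of anchored suppliers.

In an \emph{allocation}, every anchored supplier gives its mass to its own block, and every loose supplier splits its mass among blocks that contain a supplier linked to it.
A fractional solution is \emph{balanced} if it has an allocation in which every block receives an integer.
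\end{definition}

Note that a loose supplier has mass less than~$1$.
The goal of this section is a balanced solution of size $k$ and value at least $\opt_{V_S}(k)$.
We first observe that adding mass does not spoil the allocation of the old mass.

\begin{lemma}\label{lem:mono}
Let $y$ be the mass vector of a balanced solution and let $y'\ge y$.
Then $y$ can be distributed among the blocks of $y'$, following the allocation rules for $y'$, so that every block receives an integer.
\end{lemma}
\begin{proof}
Every old block lies in a new block, to which we forward what it received.
The rules need checking only for a loose supplier that has become anchored.
It is linked to every old block to which it gave mass, so all these blocks lie in its new block.\qed
\end{proof}

For each supplier $u$, fix a set $T_u$ of at most $L(u)$ neighbors with maximum total weight, and call $w(T_u)$ the \emph{gain} of~$u$.
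To \emph{raise $u$ by $\eta$} is to add $\eta$ to $y_u$ and to $x_{uc}$ for all $c\in T_u$.
This increases the value by $\eta\, w(T_u)$.
It preserves feasibility if $\eta$ is at most
\[
\mathrm{slack}(u)=\max\Bigl\{0,\ 1-\max_{c\in N(u)}y(N(c))\Bigr\}.
\]
Indeed, the first two constraints are clearly preserved.
If $\eta>0$, then afterwards $y(N(c))\le1$ for all $c\in N(u)$, which implies both $y_u\le1$ and the third constraint.
After being raised by its slack, $u$ is anchored.

For a connected set $A$, fix an order in which every supplier but the first is linked to an earlier one.
To \emph{fill $A$} is to raise each supplier of $A$, in this order, by its current slack.
Afterwards all of $A$ is anchored.
Filling may add too much or too little mass, and the next lemma deals with both cases.

\begin{lemma}\label{lem:augment}
Let $A$ be connected, let $\tau$ be the smallest gain in~$A$, and let $1\le n\le|A|$.
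Given a balanced solution on $A$ of size $n-1$ and value~$v$, we can compute in polynomial time a balanced solution on $A$ of size $n$ and value at least $\min\{v+\tau,\LP_A(n)\}$.
\end{lemma}
\begin{proof}
Let $(x,y)$ be the given solution.

\emph{Case 1: filling $A$ adds mass at least $1$.}
We stop as soon as exactly one unit has been added, say while raising~$u$.
The value is then at least $v+\tau$.
If $u$ is first in the order, then it was raised by $1$ and is anchored; let $B$ be its block.
Otherwise the suppliers before $u$ are anchored and connected, so they lie in one block~$B$, and $u$ either lies in $B$ or is loose and linked to a supplier of~$B$.
In both situations we may allocate the new unit to~$B$.
We allocate the old mass by Lemma~\ref{lem:mono}, so the solution is balanced.

\emph{Case 2: filling $A$ adds mass less than $1$.}
Let $(x^*,y^*)$ attain $\LP_A(n)$.
For $\theta\in[0,1]$, start from $(1-\theta)(x,y)+\theta(x^*,y^*)$, fill~$A$, and let $\sigma(\theta)$ be the resulting size.
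Slacks are continuous in the mass vector, so $\sigma$ is continuous.
Since $\sigma(0)<n\le\sigma(1)$, there is a $\theta$ with $\sigma(\theta)=n$.
For this $\theta$ the size before filling is $n-1+\theta$, so filling adds mass $1-\theta$.
The resulting value is therefore at least
\[
(1-\theta)v+\theta\,\LP_A(n)+(1-\theta)\tau\ \ge\ \min\{v+\tau,\LP_A(n)\}.
\]
All of $A$ is anchored, so one block contains all $n$ units of mass, and the solution is balanced.

It remains to find $\theta$.
Let $D$ be a common denominator of $y$ and~$y^*$.
At every stage of the filling, the masses are piecewise of the form $(a+b\theta)/D$ with integers $a,b$.
The sum of $|b|$ over the suppliers is initially at most $D|A|$ and at most doubles with each raise.
Hence it never exceeds $Q=D|A|2^{|A|}$.
We bisect, maintaining $\sigma(\theta^-)<n\le\sigma(\theta^+)$.
At the least $\theta\in[\theta^-,\theta^+]$ with $\sigma(\theta)=n$, the left slope of $\sigma$ is nonzero, so this $\theta$ is a rational with denominator at most~$Q$.
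After $O(\log Q)$ steps it is the only such rational in the interval, and continued fractions recover it~\cite{GLS}.

To keep the numbers short, we finish Case~2 by maximizing the value over all fractional solutions on $A$ of size $n$ in which the currently heavy clients are heavy.
All these solutions are balanced, and we return an optimal vertex of this linear program.\qed
\end{proof}

We now apply the lemma recursively, removing a supplier of smallest gain each time.
For finite sequences $\alpha,\beta$ indexed from~$0$, let $(\alpha\oplus\beta)(n)=\max_{i+j=n}(\alpha(i)+\beta(j))$.
If $\alpha$ and $\beta$ are concave, then so is $\alpha\oplus\beta$, since its increments are those of $\alpha$ and $\beta$ in nonincreasing order.

\begin{lemma}\label{lem:balanced}
A balanced solution of size $k$ and value at least $\opt_{V_S}(k)$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
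Given $A\subseteq V_S$, we compute balanced solutions on $A$ of all sizes $n=0,\dots,|A|$.
We show by induction on $|A|$ that their values $v_A(n)$ satisfy
\[
v_A(n)\ \ge\ \psi_A(n)\ \ge\ \opt_A(n)
\]
for some concave sequence~$\psi_A$.
This is trivial for $A=\emptyset$.

Suppose that $A$ is not connected.
Split it into nonempty sets $A_1,A_2$ without a common neighbor.
The sum of balanced solutions on $A_1$ and $A_2$ is feasible, and it is balanced by Lemma~\ref{lem:mono} applied to each summand.
For every $n$ we take the best sum of size~$n$.
As $\opt_A=\opt_{A_1}\oplus\opt_{A_2}$, we may set $\psi_A=\psi_{A_1}\oplus\psi_{A_2}$.

Suppose that $A$ is connected.
Let $s\in A$ have the smallest gain~$\tau$, and let $A'=A\setminus\{s\}$.
Omitting undefined terms, set
\[
\chi(n)=\max\{\psi_{A'}(n),\ \psi_{A'}(n-1)+\tau\},\qquad \psi_A(n)=\min\{\chi(n),\LP_A(n)\}.
\]
The sequence $\chi=\psi_{A'}\oplus(0,\tau)$ is concave, and hence so is~$\psi_A$.
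A set of $n$ suppliers of $A$ either avoids~$s$, or consists of $n-1$ suppliers of $A'$ together with~$s$, which serves weight at most~$\tau$.
Thus $\opt_A\le\chi$, and so $\opt_A\le\psi_A$.
For size $n$ we take the better of two candidates, where they exist: the solution of size $n$ for~$A'$, and the result of applying Lemma~\ref{lem:augment}, with the set~$A$, to the solution of size $n-1$ for~$A'$.
Then
\[
v_A(n)\ \ge\ \max\bigl\{\psi_{A'}(n),\ \min\{\psi_{A'}(n-1)+\tau,\LP_A(n)\}\bigr\}\ \ge\ \psi_A(n).
\]

Starting from $V_S$, the recursion visits $O(|V_S|)$ sets.
The vertex returned in Case~2 of Lemma~\ref{lem:augment} has a common denominator at most some $\Delta$ whose length is polynomial in the instance, and Case~1 creates no new denominators.
By induction, every solution computed for $A$ has a common denominator at most $\Delta^{|A|}$.
The total running time is therefore polynomial.\qed
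\end{proof}

\section{Rounding a balanced solution}\label{sec:round}

In this section we prove the following lemma and then deduce the three theorems.

\begin{lemma}\label{lem:round}
Given a balanced solution $(x,y)$ of size~$k$, we can compute in polynomial time an assignment that serves weight at least the value of $(x,y)$, and in which every served client is within distance $13$ of its supplier in~$H$.
\end{lemma}

We treat each capacity threshold separately.
For an integer $t\ge1$, a set $S$ of suppliers \emph{$t$-covers} some mass if the part of it that lies on suppliers of capacity at least $t$ can be shipped to suppliers in $S$ of capacity at least~$t$, so that nothing travels farther than $12$ and no supplier receives more than~$1$.
We want one set of $k$ suppliers that $t$-covers all of $y$ for every~$t$.
The shipments may depend on~$t$.

\subsubsection{The forest.}
A \emph{cluster} is a component of the subgraph of $H$ induced by the heavy clients and the anchored suppliers.
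A \emph{node} is a cluster or a single loose supplier, and two nodes \emph{touch} if they contain linked suppliers.
The suppliers of a block are partitioned by clusters, and these clusters are connected under touching.
Given a rooted forest on the nodes, let $U_X$ be the set of suppliers in the subtree of~$X$.
We write $y(U_X)=n_X+r_X$ with $n_X\in\mathbb{Z}$ and $0\le r_X<1$.

\begin{lemma}\label{lem:forest}
We can compute a rooted forest on the nodes in which adjacent nodes touch, every root $X$ is a cluster with $r_X=0$, and the following holds for every loose node~$u$.
All its neighbors are clusters, every child $Y$ has $r_Y>0$, and
$y_u=r_u+\sum_{Y}(1-r_Y)$, where the sum is over the children of~$u$.
\end{lemma}
\begin{proof}
Take an allocation with integral totals, and join each loose supplier to the blocks to which it gives a positive share.
While this bipartite graph has a cycle, alternately increase and decrease the shares along it until one vanishes.
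This preserves all totals and ends with a forest.
Replace each block by a spanning tree of its clusters in which adjacent clusters touch.
Reattach each edge between a loose supplier and the block to a cluster that the supplier touches.
Root every tree at a cluster.

The mass of a tree is a sum of block totals and thus an integer.
Let $Y$ be a child of a loose node~$u$.
Its subtree consists of whole blocks and of loose suppliers that allocate only to these blocks.
The only other contribution to these blocks is one share $\eta_Y\in(0,1)$ of~$u$.
Hence $y(U_Y)+\eta_Y$ is an integer, i.e., $\eta_Y=1-r_Y$.
Finally, $y_u-\sum_Y\eta_Y$ lies in $[0,1)$ and differs from $y(U_u)$ by an integer, so it equals~$r_u$.\qed
\end{proof}

Every node $X$ gets an \emph{exit set} $E_X$.
If $X$ has a parent, choose linked suppliers $v$ in $X$ and $v'$ in the parent.
If $X$ is loose, let $E_X=\{v\}$.
If $X$ is a cluster, let $e_X$ be a heavy neighbor of~$v$, or any heavy client of $X$ when $X$ is a root, and let $E_X=N(e_X)$.
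All of $E_X$ is within distance $4$ of~$v'$.
If the parent is a cluster, we fix a heavy neighbor of $v'$ and call it the \emph{port} of~$X$.
Then all of $E_X$ is within distance $5$ of the port.

Going up the forest, we compute a \emph{rounding} of every node~$X$.
It consists of a set $S^0_X\subseteq U_X$ of size $n_X$ and, if $r_X>0$, of a set $S^1_X\subseteq U_X$ of size $n_X+1$ and an integer $\lambda_X\ge0$.
For every $t\ge1$ we require:
\begin{enumerate}
\item[(R0)] $S^0_X$ $t$-covers the mass of $U_X$, except that mass at most $r_X$ on $E_X$ may be left over if $r_X>0$ and $t\le\lambda_X$.
\item[(R1)] If $r_X>0$, then $S^1_X$ $t$-covers the mass of~$U_X$. For $t\le\lambda_X$ it does so in such a way that some supplier in $S^1_X\cap E_X$ of capacity at least $t$ receives at most~$r_X$.
\end{enumerate}
To its parent, the subtree thus looks like one supplier with mass $r_X$ and capacity $\lambda_X$, located at~$E_X$.

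\subsubsection{Forming groups.}
Fix a node $X$ whose children have been rounded.
Its \emph{items} are of two kinds.
Each supplier $u$ of $X$ with $y_u>0$ is an item with mass~$y_u$, capacity $L(u)$ and location $\{u\}$.
Each child $Y$ with $r_Y>0$ is an item with mass~$r_Y$, capacity $\lambda_Y$ and location~$E_Y$.
The items have total mass $m+r_X$, where $m=n_X-\sum_Y n_Y$ and the sum is over all children.

\begin{lemma}\label{lem:groups}
In polynomial time we can cut the items into pieces and arrange them in groups $G_1,\dots,G_m$ of mass $1$ and, if $r_X>0$, a group $G_0$ of mass~$r_X$.
Moreover, we can declare some children \emph{passive} and all other items \emph{active} so that the following holds.
\begin{enumerate}
\item[\emph{(G1)}] $G_0$ contains only pieces of suppliers in~$E_X$.
\item[\emph{(G2)}] An active child is not cut, and no group contains two of them. A group containing a piece of a passive child also contains an active child of at least the same capacity.
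\item[\emph{(G3)}] If a group contains pieces of an active item $i$ and of any item~$j$, then every supplier in the location of $i$ is within distance $12$ of every supplier in the location of~$j$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $X$ is a loose supplier~$u$, we make every child $Y$ active and group it with mass $1-r_Y$ of~$u$.
By Lemma~\ref{lem:forest}, the rest of $u$ has mass $r_X$, and it forms~$G_0$.
All distances within a group are at most~$4$.

Now let $X$ be a cluster.
Order its heavy clients as $c_1=e_X,c_2,\dots$ so that each $c_i$ with $i\ge2$ has a common neighbor with some $c_{\pi(i)}$, where $\pi(i)<i$.
The \emph{index} of a supplier $u$ of $X$ is the least $i$ with $u\in N(c_i)$.
If $i\ge2$, we call $c_{\pi(i)}$ the \emph{port} of~$u$; it is within distance $3$ of~$u$.

We maintain groups of mass~$1$, each with a heavy client as its \emph{center}.
Mass outside the groups is \emph{free}, and initially all mass is free.
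To \emph{insert} an item with free mass $r>0$ and port~$c$, let $h$ be the mass of the suppliers in $N(c)$ that currently lies in groups.
\begin{itemize}
\item If $h\ge r$, we \emph{swap}. We take $r$ units of this mass out of the groups, making it free, and put the free mass of the item in its place.
\item If $h<r$, we \emph{found} a group with center~$c$. It consists of the free mass of the item and $1-r$ free mass of suppliers in~$N(c)$. This much is available because $c$ is heavy.
\end{itemize}
Inserting an item without free mass does nothing.
We first insert the children in order of nonincreasing capacity.
A child is active if it founds a group, and passive otherwise.
Then we insert the suppliers of index at least $2$ in order of nonincreasing index.

Whenever a port $c$ is used, no supplier in $N(c)$ has been inserted.
This is clear while we insert children.
For a supplier of index~$i$, it holds because all suppliers in $N(c_{\pi(i)})$ have index below~$i$.
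Consequently, the mass of an inserted item never becomes free again.
At the end, all free mass lies on $N(c_1)=E_X$, and its total differs from $r_X$ by an integer.
We divide it into groups of mass $1$ and the group~$G_0$, all with center~$c_1$.
This proves (G1).
A passive child is swapped into groups founded by earlier children, which proves (G2).

For (G3), note that a supplier that has not been inserted can only enter a group whose center is its neighbor.
So whenever we swap at a port~$c$, the affected groups have their centers within distance $2$ of~$c$.
Hence a supplier is within distance $3+2=5$ of the center of every group that contains a piece of it.
The location of an active child is within distance $5$ of the center of its group, which is its port.
For a passive child the bound is $5+2=7$.
Now (G3) follows from $5+7=12$.\qed
\end{proof}

\subsubsection{Opening suppliers.}
We would like to open the active item of highest capacity in every group.
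However, a supplier may be the best choice for several groups, and it can be opened only once.
The next proof shows that a greedy matching is good enough.

\begin{lemma}\label{lem:node}
Given roundings of the children of~$X$, we can compute a rounding of $X$ in polynomial time.
\end{lemma}
\begin{proof}
Let $B^0$ be the bipartite graph that joins each active item to those of $G_1,\dots,G_m$ that contain a piece of it.
If $r_X>0$, define $B^1$ in the same way but including~$G_0$.
If $r_X=0$, everything with superscript $1$ is omitted.

Count each passive piece towards the active child of its group.
By (G2), every active item then has total mass at most~$1$.
Any $\ell\ge1$ groups have mass more than $\ell-1$, so they have at least $\ell$ neighbors.
By Hall's theorem, $B^j$ has a matching that covers all its $m+j$ groups.

For an integer $t\ge0$, let $I_t$ be the set of active items of capacity at least~$t$.
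Let $B^j_t$ be the subgraph of $B^j$ induced by $I_t$ and the groups, and let $\nu^j(t)$ be its matching number.
The sets of items that can be matched in $B^j$ form a transversal matroid~\cite{Sch}.
The greedy algorithm, run in order of nonincreasing capacity, therefore gives a matching $M^j$ of size $m+j$ whose restriction $M^j_t$ to $I_t$ is a maximum matching of $B^j_t$ for every~$t$.
Let $S^j_X$ consist of the suppliers matched by~$M^j$, the sets $S^1_Y$ of the children matched by~$M^j$, and the sets $S^0_Y$ of all other children.
Then $|S^j_X|=\sum_Y n_Y+m+j=n_X+j$.

Next we define $\lambda_X$ for $r_X>0$.
We have $\nu^1(t)-\nu^0(t)\in\{0,1\}$, and the difference is $1$ for $t=0$ and $0$ for large~$t$.
Add to $B^1$ a dummy item $z$ that is adjacent only to~$G_0$.
In the resulting transversal matroid, $I_t$ has rank $\nu^1(t)$ and $I_t\cup\{z\}$ has rank $\nu^0(t)+1$.
So the difference is $1$ exactly when $I_t$ spans~$z$.
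Since $I_t$ shrinks as $t$ grows, there is an item capacity $\lambda_X$ such that
\[
\nu^1(t)=\nu^0(t)+1\quad\Longleftrightarrow\quad t\le\lambda_X .
\]

Fix $j$ and $t\ge1$.
By K\H{o}nig's theorem we can choose a graph $B\supseteq M^j_t$ and a vertex cover $C$ of $B$ with $|C|=|M^j_t|$ as follows.
\begin{enumerate}
\item[(a)] If $r_X=0$, or if $j=0$ and $t\le\lambda_X$, take $B=B^0_t$ and any minimum cover.
\item[(b)] If $r_X>0$ and $t>\lambda_X$, take $B=B^1_t$ and any minimum cover. Here we use $\nu^0(t)=\nu^1(t)$.
\item[(c)] If $j=1$ and $t\le\lambda_X$, take $B=B^1_t$, and add $G_0$ to a minimum cover of~$B^0_t$.
\end{enumerate}
In each case every vertex of $C$ is matched by~$M^j_t$, and every edge of $M^j_t$ has exactly one end in~$C$.

Consider a piece of an item of capacity at least $t$ in a group $G$ of~$B$.
If $G\in C$, send the piece to the item matched to~$G$.
If $G\notin C$, send it to its own item if that is active, and to the active child of $G$ otherwise.
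When $G\notin C$, the recipient is in $I_t$ by (G2) and is adjacent to~$G$, so it lies in $C$ and is matched.
Thus every recipient is a matched item of capacity at least $t$ with a piece in~$G$.
A recipient outside $C$ gets pieces from one group only.
A supplier in $C$ gets only its own pieces.
A child gets pieces only from the single group that contains it.
So no recipient gets more than~$1$.

We turn this into a shipment to~$S^j_X$.
For each child $Y$ not matched by $M^j$, use the shipment from (R0).
It leaves something over only if $Y$ is an item of capacity at least~$t$.
The leftover is then at most $r_Y$ and lies on~$E_Y$, and we send it along with the pieces of~$Y$.
For each matched child~$Y$, use the shipment from (R1).
It leaves nothing over, so the piece of $Y$ carries no mass.
If such a child is a recipient, then $t\le\lambda_Y$ and the other pieces of its group have mass $1-r_Y$.
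The supplier in $E_Y$ provided by (R1) has room for them.
By (G3), all new moves have length at most~$12$.

All required mass is now shipped, except for that of $G_0$ in case~(a).
By (G1) this is at most $r_X$ and lies on~$E_X$, which proves (R0).
In case~(c), the item matched to $G_0$ is a supplier in $E_X$ of capacity at least~$t$.
It is not in~$C$, so it receives only from~$G_0$, and hence at most~$r_X$.
This proves (R1).\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:round}]
Apply Lemma~\ref{lem:node} from the leaves upwards, and let $S$ be the union of the sets $S^0_X$ over all roots~$X$.
Roots have $r_X=0$, so $|S|=k$ and $S$ $t$-covers all of $y$ for every $t\ge1$.
Add up the shipments over all~$t$.
In total, a supplier $u$ sends exactly $L(u)y_u$, and a supplier $v\in S$ receives at most~$L(v)$.
Reroute each $x_{uc}$ to the suppliers in $S$ in the proportions in which $u$ sends to them.
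As $\sum_c x_{uc}\le L(u)y_u$, this gives a fractional assignment to $S$ that respects the capacities, has the same value, and uses only pairs at distance at most~$13$.
The bipartite $b$-matching polytope is integral~\cite{Sch}, so a maximum-weight $b$-matching on these pairs is the desired assignment.\qed
\end{proof}

The three theorems now follow quickly.

\begin{proof}[of Theorem~\ref{thm:weighted}]
An assignment of cost at most $\varrho$ serves weight at most $\opt_{V_S}(k)$.
Lemmas~\ref{lem:balanced} and~\ref{lem:round} give an assignment that serves at least this much within distance $13$ in~$H$.
By the triangle inequality its cost is at most~$13\varrho$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
The optimum cost is $0$ or the distance between a supplier and a client.
Try these values of $\varrho$ in increasing order, apply Theorem~\ref{thm:weighted} with unit weights, and return the first assignment with at most $p$ outliers.
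This happens no later than at the optimum cost.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:lottery}]
We use a standard duality argument, cf.~\cite{AAKZ}.
For a candidate~$\varrho$, let $\mathcal{Z}$ be the family of client sets served by assignments of cost at most~$13\varrho$.
Run the ellipsoid method on the system
\[
w\ge0,\qquad w(Z)\le \textstyle\sum_c q(c)w(c)-1\quad\text{for all }Z\in\mathcal{Z}.
\]
At a point $w\ge0$, Theorem~\ref{thm:weighted} provides a set $Z\in\mathcal{Z}$.
If $w(Z)<\sum_c q(c)w(c)$, then by averaging there is no $q$-lottery of cost at most~$\varrho$, and we move to the next larger candidate.
Otherwise $Z$ gives a violated inequality.
If this happens at every step, we obtain in polynomial time a subfamily of $\mathcal{Z}$ for which the system is already infeasible~\cite{GLS}.
By Farkas' lemma, some convex combination of the indicator vectors of this subfamily dominates~$q$.
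We find it by linear programming.\qed
\end{proof}

\begin{remark}\label{rem:tight}
The constant in Lemma~\ref{lem:round} is best possible.
Take a supplier $s$ and, for $i=1,\dots,4$, a path $s,c_i,u_i,c'_i,v_i,e_i$ that alternates between suppliers and clients.
Join $e_i$ to two further suppliers $a_i,b_i$, and join both of these to a set $D_i$ of $24$ new clients.
The suppliers $a_i,b_i$ have capacity $16$, and all others have capacity~$1$.
The clients in the sets $D_i$ have weight~$1$, and all others have weight~$0$.
Mass $1$ on $s$ and on each $a_i$, together with mass $1/2$ on each~$b_i$, gives a balanced solution of size $7$ and value~$96$.
Any seven suppliers miss $a_i$ or $b_i$ for some~$i$, and $a_j,b_j$ are at distance $13$ from $D_i$ for $j\ne i$.
Within distance $12$ they thus serve at most $16+7<24$ clients of~$D_i$.
\end{remark}

\section{Open Problems}

The approximability of \textsc{CkSwO} is not determined: the best possible ratio lies between $3$ and~$13$ unless $\mathsf{P}=\mathsf{NP}$.
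By Remark~\ref{rem:tight}, an improvement cannot come from a better rounding of arbitrary balanced solutions.
Can one match the ratios that are known without outliers?
Theorem~\ref{thm:weighted} handles one weight function, and its proof orders the suppliers by a single gain.
We do not know whether the same ratio is possible when there are several classes of clients, each with its own bound on the number of outliers.

\end{document}
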